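\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\covol}{\mathrm{covol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Im}{\mathrm{Im}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Fourier--Jacobi coefficients]{On Fourier--Jacobi coefficients of exceptional, quaternionic and Hermitian cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Petersson norms of the Fourier--Jacobi coefficients $\phi_m$ of a holomorphic cusp form of weight $k$ and arbitrary level on a tube domain. The analogue of the Ramanujan--Petersson conjecture, proposed by Kohnen for Siegel cusp forms, is the optimal bound $\langle\phi_m,\phi_m\rangle\ll m^{k-1+\eps}$. We prove this bound for every cusp form on the exceptional domain of type $E_7$, every quaternionic cusp form of degree at least $3$, and every Hermitian cusp form of degree at least $4$. For Hermitian forms of degree $n=2,3$ we obtain the weaker exponent $k-1+1/n+\eps$. The proof combines a uniform count of integral matrices of rank one on a hyperplane with a mean square estimate for the Fourier coefficients of given content.
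\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be an imaginary quadratic field, a definite quaternion algebra over $\Q$, or the definite octonion algebra over $\Q$. Put $d=\dim B\in\{2,4,8\}$ and fix a maximal order $\OO$ in $B$. Let $n\ge2$, with $n=3$ if $d=8$. We write $J_n$ for the space of Hermitian $n\times n$ matrices over $B$, $J_n(\Z)$ for the lattice of those with entries in $\OO$, and $\Omega_n\subset J_n(\R)$ for the positive definite cone. The tube domain $\HH_n=J_n(\R)+i\Omega_n$ carries an action of a simply connected $\Q$-group $G_n$, whose real points are $\mathrm{SU}(n,n)$, $\mathrm{Spin}^*(4n)$ or $E_{7(-25)}$. Modular forms on $\HH_n$ are called Hermitian, quaternionic or exceptional accordingly \cite{Kr85,Ba70}.

Let $\Gamma\subset G_n(\Q)$ be an arithmetic subgroup and let $S_k(\Gamma)$ be the space of holomorphic cusp forms of integral weight $k>(n-1)d/2$.\footnote{There are no non-zero cusp forms of smaller weight; see \cite{Re75}.} Separating the last row and column of $Z\in\HH_n$, write $Z=(Z',z,\tau)$ with $Z'\in\HH_{n-1}$ and $\tau\in\HH_1$. Then $F\in S_k(\Gamma)$ has the expansions
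$$
F(Z)=\sum_{T>0}a(T)\,e((T,Z))=\sum_{m>0}\phi_m(Z',z)\,e(m\tau).
$$
The Fourier--Jacobi coefficient $\phi_m$ is a Jacobi cusp form of index $m$. Its Petersson norm is defined in \eqref{norm} below.

Hecke's argument gives $\langle\phi_m,\phi_m\rangle\ll_F m^k$, whereas the average size of this quantity is $m^{k-1}$. One is therefore led to ask whether
\begin{equation}\label{RP}
\langle\phi_m,\phi_m\rangle\ll_{F,\eps}m^{k-1+\eps}
\end{equation}
for each individual $m$. For elliptic cusp forms on congruence subgroups the $\phi_m$ are numbers and \eqref{RP} is Deligne's theorem. For Siegel cusp forms, \eqref{RP} was conjectured by Kohnen \cite{Ko93,Ko11}. In higher degree the norms are in general not multiplicative, so bounds for Hecke eigenvalues do not answer the question. This paper treats the problem for the three families above.

\subsection{Main Results on Fourier--Jacobi coefficients}

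Our first theorem answers the question except in the smallest degrees. It requires neither that $F$ be a Hecke eigenform nor that it be a lift.

\begin{thm}\label{main}
Assume that $(n-2)d\ge4$; that is, we are in the exceptional case, the quaternionic case with $n\ge3$, or the Hermitian case with $n\ge4$. Then every $F\in S_k(\Gamma)$ satisfies
$$
\langle\phi_m,\phi_m\rangle\ll_{F,\eps}m^{k-1+\eps}.
$$
\end{thm}

The exponent $k-1$ cannot be lowered for any $F\ne0$; see Remark \ref{sharp}. We do not prove \eqref{RP} for Hermitian forms of degree $2$ or $3$, or for quaternionic forms of degree $2$. In the two Hermitian cases we have the following substitute.

\begin{thm}\label{small}
Let $d=2$ and $n\in\{2,3\}$. Then every $F\in S_k(\Gamma)$ satisfies
$$
\langle\phi_m,\phi_m\rangle\ll_{F,\eps}m^{k-1+\frac1n+\eps}.
$$
\end{thm}

We now describe the earlier work. Kohnen and Skoruppa \cite{KS89} introduced the Dirichlet series $\sum\langle\phi_m,\phi_m\rangle m^{-s}$ for Siegel forms of degree $2$. Hermitian and quaternionic versions were studied by Raghavan and Sengupta \cite{RS91} and by Krieg \cite{Kr91}. Kohnen \cite{Ko93} and B\"ocherer and Kohnen \cite{BK93} bounded individual norms by applying a theorem of Landau to such series, and Kumar and Ramakrishnan \cite{KR18} did the same for Hermitian forms of degree $2$. This method saves less than $m^{1/2}$ over Hecke's bound, while \eqref{RP} requires a saving of $m^{1-\eps}$. The full bound was proved for Saito--Kurokawa lifts by Kohnen and Sengupta \cite{KS17} and for Ikeda lifts by Kumar and Paul \cite{KP21}, using explicit formulas special to those lifts. We are not aware of a published improvement of Hecke's bound for the $\phi_m$ of a general cusp form on the exceptional domain.

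\subsection{Main Results on representation numbers and Fourier coefficients}

Theorem \ref{main} rests on two further estimates. For $T\in J_n(\Z)$, the \emph{content} $c(T)$ is the largest integer $c$ with $T\in cJ_n(\Z)$. If $d\le4$, let $\mathcal R=\{xx^*:0\ne x\in\OO^n\}$. If $d=8$, let $\mathcal R$ be the set of positive semidefinite elements of rank one in $J_3(\Z)$. Put
$$
R(T,m)=\#\{V\in\mathcal R:(T,V)=m\}.
$$
For $d\le4$ this is essentially a representation number of a quadratic form in $nd$ variables. We need a bound for it when $\det T$ is as large as $m$.

\begin{thm}\label{count}
Assume that $(n-2)d\ge4$. For all positive definite $T\in J_n(\Z)$ and all $m\ge1$,
$$
R(T,m)\ll_{\eps}(m\det T)^\eps\left(c(T)\,\frac{m^{nd/2-1}}{(\det T)^{d/2}}+m^{(n-1)d/2-1}\right).
$$
\end{thm}

The matrices $\diag(1,\dots,1,t)$ with $t$ large show that the second term is necessary, and scalar matrices show that the factor $c(T)$ is necessary. The next result compensates for that factor.

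Call $F$ \emph{integral} if $a(T)=0$ for $T\notin J_n(\Z)$. Any $F$ becomes integral after a rescaling of $Z$. Below, $\Delta$ is the arithmetic group of symmetries of the coefficients $a(T)$ fixed in Section \ref{forms}.

\begin{thm}\label{content}
Let $n\ge2$ and let $F\in S_k(\Gamma)$ be integral. For all $X\ge1$ and all positive integers $c$,
$$
\sum_{\substack{T\bmod\Delta\\ \det T\le X,\ c(T)=c}}|a(T)|^2\ll_{F,\eps}\frac{X^{k+\eps}}{c}.
$$
\end{thm}

\subsection{Methods}

Integration over a Siegel set bounds $\langle\phi_m,\phi_m\rangle$ by a sum of $|a(T)|^2$ over matrices with last entry $m$ and determinant not much larger than $m$. Such matrices are typically far from reduced, so each class occurs many times, but at most $R(T,m)$ times. A bound for $R(T,m)$ that is uniform in $T$ therefore turns a mean square estimate for the $a(T)$ into an estimate for a single $\phi_m$.

Theorem \ref{count} is proved by the circle method. For $d\le4$ we estimate a theta series by Poisson summation and the geometry of numbers. For $d=8$ there is no underlying quadratic form, and we follow Elkies and Gross \cite{EG96} in restricting Kim's singular modular form \cite{Ki93} to the line $\tau T$. The uniformity in $T$ then comes from the fact that the automorphy factor restricts to a cubic polynomial in $\tau$ with integer coefficients and only real roots.

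For Theorem \ref{content} we use the Fourier--Jacobi coefficients of matrix index. Divisibility by $c$ is detected by a projection in a representation of a finite Heisenberg group. The conjugates of this projection under $\SL_2(\Z)$ are almost orthogonal, and an argument of Cotlar--Stein type gives the saving $1/c$.

Section 2 collects background material. Theorems \ref{count} and \ref{content} are proved in Sections 3 and 4, and Theorems \ref{main} and \ref{small} in Section 5.

\subsection{Notations}

We write $e(x)=e^{2\pi ix}$, and $\omega(c)$ for the number of primes dividing $c$. The letter $\eps$ stands for an arbitrarily small positive number, not necessarily the same each time. Implied constants may depend on $\eps$, $n$, $\OO$ and the cusp form under discussion, but never on $m$, $T$, $c$ or $X$.

For $x\in B$ put $\Tr(x)=x+\bar x$ and $|x|^2=x\bar x$. Let $\OO^\vee$ be the dual of $\OO$ under $\Tr(\bar xy)$, and let $\mathfrak d=[\OO^\vee:\OO]$. For column vectors we put $\langle r,x\rangle=\sum_i\Tr(\bar r_ix_i)$.

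\section{Preliminaries}

\subsection{Hermitian matrices}

We refer to \cite{FK94} for the following facts, all of which hold for $d=8$ as well. The space $J_n$ has a determinant (the generic norm, of degree $n$) and an inner product
$$
(X,Y)=\sum_iX_{ii}Y_{ii}+\sum_{i<j}\Tr(\overline{X_{ij}}\,Y_{ij}).
$$
Both are integral on $J_n(\Z)$. A star on a linear map of $J_n$ denotes its adjoint. On $\Omega_n$ we have Hadamard's inequality $\det T\le\prod_iT_{ii}$.

Let $W=(B\otimes\R)^{n-1}$. We write elements of $J_n(\R)$ as triples $(M,r,t)\in J_{n-1}(\R)\times W\times\R$, and we put $M[x]=(M,xx^*)=\frac12\langle x,Mx\rangle$. For $M>0$ the map $x\mapsto Mx$ is symmetric and positive, with determinant $(\det M)^d$. Hence
\begin{equation}\label{gauss}
\int_We^{-M[x]}\,dx=\mathrm{const}\cdot(\det M)^{-d/2}.
\end{equation}
For $x\in W$ the mutually adjoint maps
\begin{align*}
P_x(M,r,t)&=(M+rx^*+xr^*+txx^*,\ r+tx,\ t),\\
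P_x^*(M,r,t)&=(M,\ r+Mx,\ t+\langle r,x\rangle+M[x])
\end{align*}
preserve $\Omega_n$ and the determinant, and $P_xP_{x'}=P_{x+x'}$. Since $\det(M,0,t)=t\det M$, every $T=(M,r,t)>0$ satisfies
\begin{equation}\label{schur}
\det(M-rr^*/t)=\frac{\det T}{t},\qquad
\min_{x\in W}\big(t+\langle r,x\rangle+M[x]\big)=\frac{\det T}{\det M}.
\end{equation}
Put $\rho=1+(n-2)d/2$. For $S\in\Omega_{n-1}$ and $s>\rho-1$, the gamma integral of the cone gives
\begin{equation}\label{gamma}
\int_{\Omega_{n-1}}e^{-4\pi(S,v)}(\det v)^{s-\rho}\,dv\ll_s(\det S)^{-s}.
\end{equation}

\begin{lem}\label{image}
Let $0\ne T\in J_l(\Z)$ and $q\ge1$. The image of $x\mapsto Tx$ on $(\OO/q\OO)^l$ has at least $(q/\gcd(q,c(T)))^2$ elements.
\end{lem}

\begin{proof}
Put $T_0=T/c(T)$ and let $p$ be a prime. If some diagonal entry of $T_0$ is prime to $p$, then $x\mapsto T_0x$ has rank at least $d\ge2$ over $\Z/p\Z$. Otherwise $T_0$ has, modulo $p$, a principal submatrix $\left(\begin{smallmatrix}0&\xi\\ \bar\xi&0\end{smallmatrix}\right)$ with $\xi\ne0$, and the rank is again at least $2$. So the first two elementary divisors of the $\Z$-linear map $x\mapsto Tx$ equal $c(T)$.
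\end{proof}

\subsection{Cusp forms and their coefficients}\label{forms}

The automorphy factor $j(g,Z)$ is normalized so that $\det\Im(gZ)=|j(g,Z)|^{-2}\det\Im Z$. For a cusp form $F$, the function $(\det\Im Z)^k|F(Z)|^2$ is bounded. The translates $F|_kg$ with $g\in G_n(\Q)$ are again cusp forms for arithmetic groups. So are the functions $F(\sigma Z)$, where $\sigma$ is a rational linear automorphism of $\Omega_n$.

If $d\le4$, let $\Delta_n$ be the group of maps $T\mapsto g^*Tg$ with $g\in\GL_n(\OO)$. If $d=8$, let $\Delta_3$ be the group of automorphisms of the self-dual lattice $J_3(\Z)$ that preserve the determinant. For integral $F$ we fix a torsion-free subgroup $\Delta\subset\Delta_n$ of finite index such that $a(\delta T)=a(T)$ for $\delta\in\Delta$. It acts freely on $\Omega_n$. We also fix an even integer $N\ge2$ such that
$$
P_x,\ P_x^*\in\Delta\qquad\text{for all }x\in\Lambda:=N\OO^{n-1}.
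$$

Call $T>0$ \emph{reduced} if $T_{nn}$ is its smallest diagonal entry and $\prod_iT_{ii}\le C_0\det T$, where $C_0$ is a large fixed constant. By reduction theory \cite{Bo69} there is a finite set $\Sigma$ of rational automorphisms of $\Omega_n$ with the following property: every $\Delta$-orbit in $\Omega_n$ contains a $T$ such that $\sigma T$ is reduced for some $\sigma\in\Sigma$. After scaling, we may assume that each $\sigma$ maps $J_n(\Z)$ into itself.

The Jacobi group is the semidirect product of $G_{n-1}$ with a Heisenberg group. Let $\Gamma^J$ be its intersection with $\Gamma$. In the coordinates $Z'=u+iv$ and $z=x+iv\lambda$, with $x,\lambda\in W$, the Petersson norm is
\begin{equation}\label{norm}
\langle\phi_m,\phi_m\rangle=\int_{\Gamma^J\backslash(\HH_{n-1}\times W_\C)}|\phi_m(Z',z)|^2\,e^{-4\pi mv[\lambda]}(\det v)^{k-2\rho}\,du\,dv\,dx\,d\lambda.
\end{equation}

We also use the coefficients of matrix index. Let $F$ be integral, and for $M\in J_{n-1}(\Z)$ put
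$$
\Phi_M(\tau,z)=\sum_{r,t}a(M,r,t)\,e(t\tau+\langle r,z\rangle).
$$
Let $\Gamma_1$ be the stabilizer of $F$ in the copy of $\SL_2(\Z)$ attached to the variable $\tau$. It has finite index and contains the integer translations. For $\lambda,\mu\in\Lambda$, and for $\gamma\in\Gamma_1$ with bottom row $(C,D)$, we have the usual Jacobi transformation laws
\begin{equation}\label{jacobi}
\begin{aligned}
\Phi_M(\tau,z+\lambda\tau+\mu)&=e(-M[\lambda]\tau-\langle M\lambda,z\rangle)\,\Phi_M(\tau,z),\\
\Phi_M\Big(\gamma\tau,\frac z{C\tau+D}\Big)&=(C\tau+D)^k\,e\Big(\frac{CM[z]}{C\tau+D}\Big)\Phi_M(\tau,z).
\end{aligned}
\end{equation}
Here all pairings are extended $\C$-bilinearly.

\subsection{Kim's singular form}\label{kim}

In this subsection $d=8$. Baily \cite{Ba70} showed that his group $G_3(\Z)$ is generated by the translations by $J_3(\Z)$ and the inversion $Z\mapsto-Z^{-1}$. He also showed that it is unicuspidal, so that every orbit in $\HH_3$ meets one fixed Siegel set. Kim \cite{Ki93} proved that
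$$
E_4(Z)=1+240\sum_{V\in\mathcal R}\Big(\sum_{l\mid c(V)}l^3\Big)e((V,Z))
$$
is a modular form of weight $4$ for this group. As $E_4$ is bounded on Siegel sets, for every $Z$ there is $\gamma\in G_3(\Z)$ with
\begin{equation}\label{E4}
|E_4(Z)|\ll|j(\gamma,Z)|^{-4}.
\end{equation}

Write $Z^\#=(\det Z)Z^{-1}$. For $\gamma\in G_3(\Z)$ we have
\begin{equation}\label{j}
j(\gamma,Z)=A_3\det Z+(A_2,Z^\#)+(A_1,Z)+A_0,\qquad A_0,A_3\in\Z,\quad A_1,A_2\in J_3(\Z).
\end{equation}
Indeed, polynomials $f$ of this shape are preserved by $f(Z)\mapsto f(Z+X)$ for $X\in J_3(\Z)$, and by $f(Z)\mapsto\det(Z)f(-Z^{-1})$. If $A_3\ne0$, then $\gamma$ lies in the open Bruhat cell, and $j(\gamma,Z)=A_3\det(Z+A_2/A_3)$.

\section{Uniform bounds for representation numbers}

This section contains the proof of Theorem \ref{count}. Throughout, $T\in J_n(\Z)$ is positive definite and $w=nd/2$. Define
$$
\theta_T(\tau)=\sum_{x\in\OO^n}e(\tau\,x^*Tx)\quad(d\le4),\qquad\qquad\theta_T(\tau)=E_4(\tau T)\quad(d=8).
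$$
In both cases the $m$-th Fourier coefficient of $\theta_T$ is at least $R(T,m)$.

\subsection{The generating function near a rational point}

\begin{prop}\label{theta}
Assume that $(n-2)d\ge4$. Let $y=\Im\,\tau>0$, and let $a/q$ be a fraction in lowest terms with $h:=y/|q\tau-a|^2\ge1/2$. Write $q=q_1q_2$, where $q_2$ is the largest divisor of $q$ prime to $\det T$. Then
$$
|\theta_T(\tau)|\ll\frac{c(T)}{q_1q_2^3}\,(\det T)^{-d/2}\,\Big|\tau-\frac aq\Big|^{-w}+y^{-w/2}h^{(n-2)d/4}.
$$
\end{prop}

\begin{proof}[Proof for $d=8$]
Choose $\gamma$ as in \eqref{E4} for $Z=\tau T$, and put $p(X)=j(\gamma,XT)$ for a scalar variable $X$. By \eqref{j}, $p$ has integer coefficients and degree at most $3$. It does not vanish on the upper half plane, so all its roots are real.

Suppose first that $a/q$ is not a triple root. Take $g\in\SL_2(\Z)$ with bottom row $(q,-a)$, and write $p(X)=(qX-a)^3\,\tilde p(gX)$. Then $\tilde p$ is a non-constant integer polynomial with only real roots. As $\Im(g\tau)=h\ge1/2$, we have $|\tilde p(g\tau)|\ge h^{\deg\tilde p}\gg h$. Hence
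$$
|\theta_T(\tau)|\ll|q\tau-a|^{-12}h^{-4}=y^{-6}h^2.
$$

Suppose next that $a/q$ is a triple root. Then $A_3\ne0$ and
$$
p(X)=A_3\det(XT+A_2/A_3)=A_3(\det T)(X-a/q)^3.
$$
Moving $T$ to the identity by an automorphism of $\Omega_3$ and applying the spectral theorem, we find that $A_2/A_3=-aT/q$. Now the integrality of $A_2$ gives $q_1\mid A_3c(T)$. The integrality of $A_0=-A_3a^3\det T/q^3$ gives $q_2^3\mid A_3$. So $|A_3|^4\ge|A_3|\ge q_1q_2^3/c(T)$, and $|p(\tau)|^{-4}$ is at most the first term of the claimed bound.
\end{proof}

\begin{proof}[Proof for $d\le4$]
Let $L=\OO^n$, with quadratic form $Q(x)=x^*Tx$ and bilinear form $b(x,x')=\langle x,Tx'\rangle$. Dual lattices and covolumes are taken with respect to $b$, so $\covol(L)\asymp(\det T)^{d/2}$. Put $\beta=\tau-a/q$. Poisson summation in the classes modulo $qL$ gives
\begin{equation}\label{poisson}
\theta_T(\tau)=\frac{(i/\beta)^w}{\covol(L)}\sum_{\xi\in L^*}\mathcal G(\xi)\,e\Big(-\frac{Q(\xi)}{q^2\beta}\Big),\qquad
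\mathcal G(\xi)=q^{-2w}\sum_{x\in L/qL}e\Big(\frac{aQ(x)+b(x,\xi)}q\Big).
\end{equation}
Let $L_1=L^*\cap q^{-1}L$ and $\kappa=[L_1:L]$. Opening the square,
$$
|\mathcal G(\xi)|^2=q^{-2w}\sum_{x\in qL_1/qL}e\Big(\frac{aQ(x)+b(x,\xi)}q\Big).
$$
The summand is a character of $qL_1/qL$ whose square is $e(b(x,2\xi)/q)$. Therefore $|\mathcal G(\xi)|\le q^{-w}\kappa^{1/2}$, and $\mathcal G(\xi)=0$ unless $2\xi\in L_1^*$.

We have $qL_1=\{x\in L:Tx\in q(\OO^\vee)^n\}$. So $q^{2w}/\kappa=[L:qL_1]$ is, up to a bounded factor, the size of the image of $T$ on $(\OO/q\OO)^n$. Since $T$ is invertible modulo $q_2$, Lemma \ref{image} gives $\mathcal G(0)\ll c(T)q_1^{-1}q_2^{-w}$. As $w\ge3$, the term $\xi=0$ in \eqref{poisson} is acceptable.

Since $\Im(-1/(q^2\beta))=h$ and $|q\beta|^2=y/h$, the other terms contribute at most
\begin{equation}\label{rest}
\Big(\frac hy\Big)^{w/2}\frac{\kappa^{1/2}}{\covol(L)}\sum_{0\ne\xi\in L_1^*}e^{-\pi hQ(\xi)/2}.
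\end{equation}
The lattice $L_1^*=L+qL^*$ is a right $\OO$-module. Its intersection with a right $B$-line is therefore a lattice of rank $d$ whose successive minima are all comparable. If $\mu$ is the least non-zero value of $Q$ on that lattice, then the sum of $e^{-sQ(\xi)}$ over its non-zero vectors is $\asymp(1+(s\mu)^{-d/2})e^{-s\mu}$ for all $s>0$. We compare $s=\pi h/2\ge\pi/4$ with $s=\pi/8$ on each line, and then apply Poisson summation again. This gives
\begin{equation}\label{lines}
\sum_{0\ne\xi\in L_1^*}e^{-\pi hQ(\xi)/2}\ll h^{-d/2}\sum_{\xi\in L_1^*}e^{-\pi Q(\xi)/8}\ll h^{-d/2}\,\frac{\covol(L)}\kappa\sum_{x\in L_1}e^{-32\pi Q(x)}.
\end{equation}

By a covering argument, the last sum is $\ll\#\{x\in L_1:Q(x)\le1\}$. Let $L_2$ be the intersection of $L_1$ with the span of these vectors. Its successive minima are bounded, so their number is $\ll1/\covol(L_2)$; here the zero lattice has covolume $1$. Put $L_3=L_2\cap L$. Then $[L_2:L_3]\le\kappa$ and $b(L_2,L_3)\subset\Z$, whence
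$$
1\le\covol(L_2)\,\covol(L_3)\le\kappa\,\covol(L_2)^2.
$$
So the last sum in \eqref{lines} is $\ll\kappa^{1/2}$. It follows that \eqref{rest} is $\ll y^{-w/2}h^{(w-d)/2}$, and $(w-d)/2=(n-2)d/4$.
\end{proof}

\subsection{The circle method}

\begin{proof}[Proof of Theorem \ref{count}]
We have
$$
R(T,m)\ll\int_0^1|\theta_T(x+i/m)|\,dx.
$$
By Dirichlet's theorem, each $x$ admits a reduced fraction $a/q$ with $q\le m^{1/2}$ and $|qx-a|\le m^{-1/2}$. For $\tau=x+i/m$ this gives $h\ge1/2$, so Proposition \ref{theta} applies. For each $q$ there are $O(q)$ values of $a$, and we extend each integral to the real line.

Put $\nu=(n-2)d/4\ge1$. Then
$$
\int_\R|\tau-a/q|^{-w}dx\ll m^{w-1},\qquad\int_\R h^\nu dx\ll q^{-2\nu}m^{\nu-1}.
$$
Hence
$$
R(T,m)\ll c(T)\frac{m^{w-1}}{(\det T)^{d/2}}\sum_{q\le m^{1/2}}q_2^{-2}+m^{w/2+\nu-1}\sum_{q\le m^{1/2}}q^{1-2\nu}.
$$
By Rankin's trick there are $\ll(m\det T)^\eps$ possible values of $q_1$, and this bounds the first sum. The second sum is $\ll\log2m$, and $w/2+\nu=(n-1)d/2$.
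\end{proof}

\subsection{Hermitian forms of small degree}

\begin{lem}\label{trivial}
Let $d=2$ and $n\ge2$. Then
$$
R(T,m)\ll m^\eps\big(m^{n-1}(\det T)^{-1+1/n}+m^{n-2}\big).
$$
\end{lem}

\begin{proof}
Choose $B$-independent vectors $x_1,\dots,x_n\in\OO^n$ that successively minimize $Q(x)=x^*Tx$, and put $\mu_i=Q(x_i)\ge1$. By Minkowski's second theorem, $\prod\mu_i\asymp\det T$, the lattice $\sum x_i\OO$ has index $A\ll1$ in $\OO^n$, and $Q(\sum x_i\alpha_i)\gg\sum\mu_i|\alpha_i|^2$. We may assume that $\mu_1\le m$.

Consider the solutions of $Q(\sum x_i\alpha_i)=m$ with $\alpha_i\in A^{-1}\OO$. The number of choices for $\alpha_2,\dots,\alpha_n$ is
$$
\ll\prod_{i\ge2}(1+m/\mu_i)\ll\mu_1m^{n-1}/\det T+m^{n-2}.
$$
Once these are fixed, completing the square gives an equation $|A\mu_1\alpha_1+\beta|^2=l$, with given $\beta\in\OO$ and $l\le A^2m^2$. It has $O(m^\eps)$ solutions. Finally $\mu_1\ll(\det T)^{1/n}$.
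\end{proof}

\section{Fourier coefficients of given content}

The goal of this section is Theorem \ref{content}. We fix an integral cusp form $F$ and a positive integer $c$, and put $c_0=2N^2\mathfrak d$. Let $\mathcal T_c$ be the set of positive definite $T=(M,r,t)\in cJ_n(\Z)$ such that
$$
\gcd(c(M)/c,\,c)\le c_0.
$$
This set is stable under the group $P^*_\Lambda=\{P_x^*:x\in\Lambda\}$. We first bound a sum over $\mathcal T_c$, and then show that each class of content $c$ has enough representatives there.

\subsection{Almost orthogonal projections}

\begin{prop}\label{heis}
For all $v\in\Omega_{n-1}$ and $0<\eta\le1/c$,
$$
\sum_{T=(M,r,t)\in P^*_\Lambda\backslash\mathcal T_c}|a(T)|^2\,\frac{(\eta\det v)^k}{(\eta^{n-1}\det M)^{d/2}}\,\exp\Big(-4\pi(M,v)-8\pi\eta\frac{\det T}{\det M}\Big)\ll c^{-1+\eps}.
$$
\end{prop}

\begin{proof}
Fix a matrix $M=cM_0$ occurring in the sum. For $\tau=x+iy\in\HH_1$ define a function on $W^2$ by
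$$
\psi_{M,\tau}(\lambda,\mu)=y^{k/2}\,e\big(\tfrac12\langle M\lambda,\lambda\tau+\mu\rangle\big)\,\Phi_M(\tau,\lambda\tau+\mu).
$$
For $\xi=(\lambda,\mu)$ and $\xi'=(\lambda',\mu')$ put
$$
[\xi,\xi']=\langle M\lambda,\mu'\rangle-\langle M\lambda',\mu\rangle,\qquad(U_\xi\psi)(\xi')=e(\tfrac12[\xi,\xi'])\,\psi(\xi+\xi').
$$
Then $U_\xi U_{\xi'}=e(\frac12[\xi',\xi])U_{\xi+\xi'}$. Let $\mathcal H$ be the Hilbert space of functions fixed by all $U_\xi$ with $\xi\in\Lambda^2$, with the $L^2$ norm on $(W/\Lambda)^2$. Because $c$ divides $M$ and $N$ is even, the operators $U_\xi$ with $\xi\in(c^{-1}\Lambda/\Lambda)^2$ are well defined and unitary on $\mathcal H$.

The laws \eqref{jacobi} say that $\psi_{M,\tau}\in\mathcal H$, and that for $\gamma\in\Gamma_1$
\begin{equation}\label{equiv}
\psi_{M,\gamma\tau}(\xi)=\Big(\frac{C\tau+D}{|C\tau+D|}\Big)^k\psi_{M,\tau}(\xi\gamma).
\end{equation}
For $\gamma$ with bottom row $(C,D)$, let $\Pi_\gamma$ be the average of $U_{(C\mu,D\mu)}$ over $\mu\in c^{-1}\Lambda/\Lambda$. These operators form a group, so $\Pi_\gamma$ is an orthogonal projection. By \eqref{equiv},
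$$
\|\Pi_1\psi_{M,\gamma\tau}\|=\|\Pi_\gamma\psi_{M,\tau}\|.
$$
We shall estimate the integral
$$
I_M=\int_\eta^{2\eta}\int_0^1\|\Pi_1\psi_{M,\tau}\|^2\,\frac{dx\,dy}{y^2}
$$
from above and from below.

\emph{The upper bound.} Let $\gamma'$ have bottom row $(C',D')$, and put $\delta=CD'-C'D$. The operator $\Pi_\gamma U_{(C'\mu',D'\mu')}\Pi_\gamma$ vanishes unless the middle factor commutes with every $U_{(C\mu,D\mu)}$. Write $\mu'=N\mu_0/c$ with $\mu_0\in(\OO/c\OO)^{n-1}$. Commutation means that $\delta N^2M_0\mu_0\in c(\OO^\vee)^{n-1}$, and this forces $\delta N^2\mathfrak d M_0\mu_0\equiv0\pmod c$. By Lemma \ref{image} and the definition of $\mathcal T_c$, the proportion of such $\mu_0$ is $\ll(\gcd(\delta,c)/c)^2$. This also holds trivially when $\delta=0$. Thus
\begin{equation}\label{angle}
\|\Pi_\gamma\Pi_{\gamma'}\|=\|\Pi_\gamma\Pi_{\gamma'}\Pi_\gamma\|^{1/2}\ll\gcd(\delta,c)/c.
\end{equation}

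Fix $\tau$, and let $\gamma$ run over the elements of $\Gamma_1$ with $\Im(\gamma\tau)\ge\eta$, one for each bottom row. These rows are primitive vectors in a centred ellipse of area $\pi/\eta$. For $l\mid c$ and fixed $\gamma$, the condition $l\mid\delta$ confines $(C',D')$ to a sublattice of index $l$, and that sublattice has $\ll1+1/(l\eta)$ primitive vectors in the ellipse. Schur's test, applied to the block matrix $(\Pi_\gamma\Pi_{\gamma'})$, and \eqref{angle} give
$$
\Big\|\sum_\gamma\Pi_\gamma\Big\|\le\max_\gamma\sum_{\gamma'}\|\Pi_\gamma\Pi_{\gamma'}\|\ll\sum_{l\mid c}\frac lc\Big(1+\frac1{l\eta}\Big)\ll\frac{c^{\eps}}{c\eta}.
$$
Folding $I_M$ into a fundamental domain, we obtain
\begin{equation}\label{upper}
I_M\ll\frac{c^\eps}{c\eta}\int_{\Gamma_1\backslash\HH_1}\|\psi_{M,\tau}\|^2\,\frac{dx\,dy}{y^2}.
\end{equation}

\emph{The lower bound.} The operator $U_{(0,\mu)}$ corresponds to $z\mapsto z+\mu$. So $\Pi_1$ keeps exactly those terms of $\Phi_M$ with $\langle r,c^{-1}\Lambda\rangle\subset\Z$, and these include all terms with $T\in\mathcal T_c$. Apply Parseval's identity in $x$ and $\mu$, and use $P^*_\Lambda$ to unfold the integral over $\lambda$. With \eqref{gauss} and \eqref{schur} this gives
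\begin{equation}\label{lower}
\begin{aligned}
I_M&\gg\sum_T|a(T)|^2\int_\eta^{2\eta}\int_We^{-4\pi y(t+\langle r,\lambda\rangle+M[\lambda])}\,d\lambda\;y^{k-2}dy\\
&\gg\frac{\eta^{k-1}}{(\eta^{n-1}\det M)^{d/2}}\sum_T|a(T)|^2e^{-8\pi\eta\det T/\det M},
\end{aligned}
\end{equation}
where $T$ runs over the elements of $P^*_\Lambda\backslash\mathcal T_c$ with first component $M$.

\emph{The sum over $M$.} At the point $Z=(u+i(v+y\lambda\lambda^*),\lambda\tau+\mu,\tau)$ we have $\det\Im Z=y\det v$. Since $(\det\Im Z)^k|F(Z)|^2$ is bounded, Parseval's identity in $u$ shows that
$$
(\det v)^k\sum_Me^{-4\pi(M,v)}|\psi_{M,\tau}(\lambda,\mu)|^2\ll1,
$$
uniformly in all the variables. Now multiply \eqref{upper} and \eqref{lower} by $\eta(\det v)^ke^{-4\pi(M,v)}$ and sum over $M$. The proposition follows, because $\Gamma_1\backslash\HH_1$ has finite volume.
\end{proof}

\subsection{Choosing representatives}

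\begin{lem}\label{sieve}
Let $f_1,\dots,f_s\in\Z[x_1,\dots,x_l]$ have degree at most $2$, and let $g\ge1$ be the greatest common divisor of all their coefficients. Put $H=5\cdot9^{\omega(c)}$. Then every product of $l$ intervals of $H$ consecutive integers contains a point $x$ such that $\gcd(f_1(x),\dots,f_s(x),c)\le2g$.
\end{lem}

\begin{proof}
We may assume that $g=1$. Twice each coefficient of $f_i$ is an integer combination of values of $f_i$. So we can fix the class of $x$ modulo $4$ in such a way that some $f_i(x)\not\equiv0\pmod4$.

For each odd prime $p\mid c$, pick an $f_i$ that is non-zero as a polynomial modulo $p$. We choose the coordinates of $x$ one after another, keeping each of these polynomials non-zero modulo its prime. At each step this excludes at most two classes modulo each $p$. By Legendre's sieve, at least $3^{-\omega(c)}H/4-3^{\omega(c)}>0$ values remain.
\end{proof}

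\begin{proof}[Proof of Theorem \ref{content}]
We may assume that $c\le X$. For $\sigma\in\Sigma$, the integral cusp form $F(\sigma^*Z)$ has the coefficient $a(T)$ at $\sigma T$. We can choose its group of symmetries inside $\sigma\Delta\sigma^{-1}$. Also $c(\sigma T)/c(T)$ is a bounded positive integer. Replacing $F$ by these finitely many forms and dividing into $O(X^\eps)$ dyadic ranges, we are reduced to proving that
\begin{equation}\label{goal}
\sum_{T\in\mathcal A}|a(T)|^2\ll X^kc^{-1+\eps}.
\end{equation}
Here $\mathcal A$ is a set of pairwise $\Delta$-inequivalent positive matrices of content $c$ with $t_i\le T_{ii}<2t_i$ for all $i$, where
$$
c\le t_n\le t_i,\qquad t_1\cdots t_n\ll X.
$$

Let $T=(M,r,t)\in\mathcal A$ and $x\in\Lambda$. Let $M_x$ be the first component of $P_xT$. The coordinates of $M_x/c$ are integer polynomials of degree at most $2$ in the coordinates of $x$. Their coefficients include the coordinates of $M/c$, the number $N^2t/c$, and the numbers $N\,\Tr(\bar r_i\alpha)/c$ with $\alpha$ in a basis of $\OO$ containing $1$. Since $c(T)=c$, the greatest common divisor of the coefficients divides $N^2\mathfrak d$.

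The region $|x_i|\ll H(t_i/t_n)^{1/2}$, $1\le i<n$, contains at least
$$
K:=\prod_{i<n}(t_i/t_n)^{d/2}
$$
disjoint cubes as in Lemma \ref{sieve}. It therefore contains at least $K$ points $x\in\Lambda$ with $P_xT\in\mathcal T_c$.

As $T$ and $x$ vary, these matrices are inequivalent under $P^*_\Lambda$. Indeed, suppose that $P^*_\lambda P_xT=P_{x'}T'$. Then $T=T'$, and $P^*_\lambda=P_{x'-x}$ because $\Delta$ acts freely. This forces $x=x'$.

Apply Proposition \ref{heis} with $\eta=1/t_n$ and $v=H^{-2}\diag(t_1^{-1},\dots,t_{n-1}^{-1})$. The $i$-th diagonal entry of $M_x$ is $\ll H^2t_i$. So $(M_x,v)\ll1$, and Hadamard's inequality gives
$$
(\eta^{n-1}\det M_x)^{d/2}\ll H^{nd}K.
$$
Moreover $\eta\det T/\det M_x\le\eta t<2$ by \eqref{schur}, and $\eta\det v\gg H^{-2n}X^{-1}$. Thus each $T\in\mathcal A$ contributes $\gg H^{-n(2k+d)}X^{-k}|a(T)|^2$ to the sum in the proposition. Since $H\ll c^\eps$, this proves \eqref{goal}.
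\end{proof}

\section{Bounds for Fourier--Jacobi coefficients}

We now combine the results of the last two sections.

\subsection{Reduction to a sum over classes}

By reduction theory \cite{Bo69}, a fundamental domain for $\Gamma\cap G_{n-1}$ is covered by finitely many translates $g\mathfrak S$, with $g\in G_{n-1}(\Q)$, of a Siegel set $\mathfrak S$. On $\mathfrak S$ the variable $u$ is bounded. The variable $v$ lies in a subset $\mathcal S$ of a Siegel set for the cone $\Omega_{n-1}$, on which $\det v\ge c_1$ for some $c_1>0$.

Translating $\phi_m$ by $g$ gives the $m$-th Fourier--Jacobi coefficient of $F|_kg$. Hence \eqref{norm} is bounded by a finite sum of integrals of the same shape, one for each $F|_kg$, over the set
$$
u+iv\in\mathfrak S,\qquad x,\lambda\in\mathcal K,
$$
where $\mathcal K\subset W$ is a fixed compact set. Denote the integral of this shape for $F$ by $\mathcal I_m(F)$. A rescaling of $Z$ multiplies $m$ by a constant and replaces $\mathfrak S$ and $\mathcal K$ by sets of the same kind. It therefore suffices to bound $\mathcal I_m(F)$ for integral $F$.

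\begin{prop}\label{unfold}
Let $F$ be integral. Then
$$
\mathcal I_m(F)\ll m^{-(n-1)d/2}\sum_{T\bmod\Delta}|a(T)|^2R(T,m)\,\min\left\{\Big(\frac m{\det T}\Big)^{k-d/2},\Big(\frac m{\det T}\Big)^{k+1}\right\}.
$$
\end{prop}

\begin{proof}
Put $Y(v,\lambda)=(v,v\lambda,v[\lambda])$ and $E=(0,0,1)$. Parseval's identity in $u$ and $x$ gives
$$
\mathcal I_m(F)\ll\sum_{(T,E)=m}|a(T)|^2\int_{\mathcal S\times\mathcal K}e^{-4\pi(T,Y(v,\lambda))}(\det v)^{k-2\rho}\,dv\,d\lambda.
$$

Let $\Delta_E=\{\delta\in\Delta:\delta^*E=E\}$. For $\delta\in\Delta_E$, the map $\delta^*$ permutes the matrices $Y(v,\lambda)$. It preserves $\det v=\det(Y(v,\lambda)+E)$ and the measure $dv\,d\lambda$. The group acts on $v$ through an arithmetic group of automorphisms of $\Omega_{n-1}$, and the kernel of this action acts properly discontinuously on $\lambda$. By the Siegel property \cite{Bo69}, the translates of $\mathcal S\times\mathcal K$ therefore overlap with bounded multiplicity. They all lie in the region $\det v\ge c_1$. So we may restrict $T$ to representatives modulo $\Delta_E$, provided that we extend the integral to that region.

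For $T=(M,r,m)$ put $S=M-rr^*/m$. Then
$$
(T,Y(v,\lambda))=(S,v)+m\,v[\lambda+r/m].
$$
By \eqref{gauss}, the extended integral is a constant times
$$
m^{-(n-1)d/2}\int_{\det v\ge c_1}e^{-4\pi(S,v)}(\det v)^{k-d/2-2\rho}\,dv.
$$
Let $s\ge k-d/2$, and note that $k-d/2>\rho-1$. In the range of integration the power of $\det v$ is $\ll(\det v)^{s-\rho}$. By \eqref{gamma} and \eqref{schur}, the last integral is therefore $\ll_s(m/\det T)^s$. We use this with $s=k-d/2$ and $s=k+1$.

It remains to count the $\Delta_E$-orbits with last entry $m$ inside a single orbit $\Delta T$. The map $\Delta_E\delta\mapsto\delta^*E$ is injective, it takes values in $\mathcal R$, and $(T,\delta^*E)=(\delta T,E)$. So there are at most $R(T,m)$ such orbits.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
We have $R(T,m)=0$ unless $c(T)\mid m$. Inserting Theorem \ref{count} into Proposition \ref{unfold}, we get
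$$
\mathcal I_m(F)\ll m^{-1}\sum_{\substack{T\bmod\Delta\\ c(T)\mid m}}(m\det T)^\eps\,c(T)\,|a(T)|^2\min\left\{\Big(\frac m{\det T}\Big)^{k},\Big(\frac m{\det T}\Big)^{k+1}\right\}.
$$
Theorem \ref{content}, summed over the divisors $c$ of $m$, gives
$$
\sum_{\substack{T\bmod\Delta\\ \det T\le X,\ c(T)\mid m}}c(T)\,|a(T)|^2\ll m^\eps X^{k+\eps}.
$$
Hence the range $X/2<\det T\le X$ contributes $\ll m^{k-1}(mX)^\eps\min(1,m/X)$. Summing over $X=1,2,4,\dots$ gives $\mathcal I_m(F)\ll m^{k-1+\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Lemma \ref{trivial} implies that
$$
R(T,m)\ll m^{n-2+1/n+\eps}\max(1,m/\det T).
$$
Theorem \ref{content}, summed over $c\le X$, bounds the sum of $|a(T)|^2$ over the classes with $\det T\le X$ by $O(X^{k+\eps})$. So in Proposition \ref{unfold} the range $X/2<\det T\le X$ contributes $\ll m^{k-1+1/n}(mX)^\eps\min(1,m/X)$. We sum over $X$ as before.
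\end{proof}

\begin{rmk}\label{sharp}
The exponent in Theorem \ref{main} is optimal, by the standard mean value argument. For $t>0$, the sum
$$
t^k\sum_m\langle\phi_m,\phi_m\rangle e^{-4\pi mt}
$$
is a constant multiple of the mean of $(\det\Im Z)^k|F(Z)|^2$ over a translate of the closed orbit of the Jacobi group. By mixing, these translates equidistribute as $t\to0$. So the sum tends to a positive limit if $F\ne0$, and this excludes any bound $\langle\phi_m,\phi_m\rangle\ll m^{k-1-\delta}$ with $\delta>0$.
\end{rmk}

\end{document}
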